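\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.1in]{geometry}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\jt}{\mathrm j}
\newcommand{\II}{\mathrm{II}}
\newcommand{\ve}{\varepsilon}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Sq}{Sq}

\newtheorem{theorem}{Theorem}
\renewcommand{\thetheorem}{\Alph{theorem}}
\newtheorem*{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}[lemma]{Proposition}

\begin{document}

\title[The cylinder theorem in Minkowski spaces]{The cylinder theorem for
submanifolds of nonnegative Ricci curvature in Minkowski spaces, in every
codimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a complete submanifold of nonnegative Ricci curvature in a
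Minkowski space is a cylinder if it contains a straight line, or if its index of
relative nullity is everywhere positive. Borisenko and Nikolayevsky obtained such
results in codimensions one and two, assuming restrictions on the type (inertia)
of the second fundamental form. We need no restriction on the codimension or on
the type. The main step is a Finsler splitting theorem for the unweighted Ricci
curvature. We also show that nonnegative Ricci curvature at a point bounds the
type by $2p-2$ in codimension $p\ge2$, and that this bound is attained for
$p=2,3,4,6,10$.
\end{abstract}

\maketitle

\section{Introduction}

A \emph{Minkowski space} is a finite-dimensional real vector space $E$ with a
positively homogeneous function $F$, smooth and positive away from $0$, such that
$g_y=\frac12 D^2(F^2)(y)$ is positive definite for all $y\neq0$. We do not assume
that $F(-y)=F(y)$. An immersion $f\colon M^n\to E^{n+p}$ induces a Finsler metric
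on $M$, whose Ricci curvature we denote by $\Ric$. Throughout, $M$ is smooth and
connected, $n\ge2$, and \emph{complete} means forward and backward complete.
Completeness of a submanifold does not depend on the choice of $F$.

We say that $M$ \emph{contains a straight line} with direction $e\ne0$ if
$f(\gamma(t))=f(\gamma(0))+te$ for some smooth curve $\gamma\colon\R\to M$. It is
a \emph{cylinder with generatrix} $W$, a linear subspace of $E$, if $M=W\times N$
and $f(w,x)=w+f(0,x)$.

Choose a Euclidean metric on $E$, and let $\II$ be the second fundamental form at
$x$. Let $\cN_x$ be its kernel. The \emph{index of relative nullity} is
$\mu(x)=\dim\cN_x$. The \emph{type} of a vector-valued quadratic form $q$ is the
smallest positive index of inertia among the scalar forms $\lambda\cdot q$ of
maximal rank. The type of $\II$ at $x$ is denoted by $\jt(x)$. None of $\cN_x$,
$\mu(x)$, $\jt(x)$ depends on the Euclidean metric.

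\subsection*{Known results}
In Euclidean space, a complete submanifold with $\Ric\ge0$ is a cylinder if it
contains a straight line or if $\mu\ge1$ everywhere. This is Maltz's extension
\cite{M} of Hartman's theorem \cite{H}, and it rests on the Cheeger--Gromoll
splitting theorem \cite{CG}. Guimar\~aes and de Freitas \cite{GF} weakened the
curvature assumption, using Wylie's splitting theorem \cite{W}. Borisenko
\cite{B} proved cylinder theorems for hypersurfaces of Randers spaces.

For general Minkowski spaces, the best results known to us are those of
Borisenko and Nikolayevsky \cite[Theorems 1, 2, 4]{BN}. They state that a complete
submanifold with $\Ric\ge0$ is a cylinder in each of the following cases:
\begin{itemize}
\item $p=1$, $M$ contains a straight line, and $\jt\neq1$ at every point;
\item $p=2$, $\mu$ is a constant $k\ge1$, and $\jt\notin\{1,2\}$ at every point
(the generatrix then has dimension $k$);
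\item $n=2$ and $M$ is ruled.
\end{itemize}
The first two proofs use the pointwise implication
$\Ric\ge0\Rightarrow\jt\le p$ for $p=1,2$, and the authors ask what happens to it
in higher codimension. They also construct a local saddle surface of positive
flag curvature, and suggest that a condition on the type is most likely
unavoidable.

On the intrinsic side, Ohta \cite{O} proved a splitting theorem for Finsler
manifolds with a measure whose \emph{weighted} Ricci curvature is nonnegative.
That hypothesis involves the $S$-curvature, which $\Ric\ge0$ does not control.
The later Lorentz--Finsler splitting theorem of Caponio, Ohanyan and Ohta also
needs a measure; they point out that their method does not cover the unweighted
case \cite[\S1]{COO}.

\subsection*{New results}
Our main theorem removes the restrictions on the type and the codimension, as
well as the constancy of $\mu$.

\begin{theorem}\label{A}
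Let $f\colon M^n\to(E,F)$ be a complete submanifold of any codimension in a
Minkowski space, with $\Ric\ge0$. Then $M$ is a cylinder with generatrix
$W=\bigcap_{x\in M}df(T_xM)$, possibly zero, and the following hold.
\begin{enumerate}
\item The direction of every straight line contained in $M$ lies in $W$. In
particular, if $M$ contains $k$ straight lines with linearly independent
directions, then $\dim W\ge k$.
\item $\dim W=\min_M\mu$.
\item For every nonzero $e\in W$, the Riemannian metric $f^*g_e$ has nonnegative
Ricci curvature. In particular, $\jt\equiv0$ if $W\ne0$.
\end{enumerate}
\end{theorem}

A submanifold is \emph{$k$-ruled} if it is locally foliated by open pieces of
affine $k$-planes. By \cite[Theorem 3]{BN}, a $k$-ruled submanifold with
$\Ric\ge0$ has $\mu\ge k$ everywhere. So (2) extends the third case above to all
dimensions.

\begin{corollary}
A complete $k$-ruled submanifold of a Minkowski space with $\Ric\ge0$ is a
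cylinder with a $k$-dimensional generatrix.
\end{corollary}

Theorem~\ref{A} comes from an intrinsic result. A \emph{line} in a Finsler
manifold is a geodesic $\gamma\colon\R\to M$ with $d(\gamma(s),\gamma(t))=t-s$
for all $s<t$. Its Busemann functions are
\[
b^+(x)=\lim_{t\to\infty}\bigl(t-d(x,\gamma(t))\bigr),\qquad
b^-(x)=\lim_{t\to\infty}\bigl(d(\gamma(-t),x)-t\bigr).
\]

\begin{theorem}\label{B}
Let $(M,F)$ be a complete Finsler manifold with $\Ric\ge0$ which contains a line.
Then $b^+=b^-=:b$ is smooth. The flow of $V=\nabla b$ identifies $M$ with
$\R\times\Sigma$, where $\Sigma=b^{-1}(0)$, and the osculating Riemannian metric
$g_V$ is a product $dt^2+g_\Sigma$.
\end{theorem}

As in \cite{O}, it is $g_V$ that splits: a Minkowski norm is in general not a
product. We prove Theorem~\ref{B} and parts (1), (2) of Theorem~\ref{A} under a
weaker condition (R), stated in Section~\ref{s:op}, which also covers the
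hypotheses of \cite{O} and \cite{GF}. Under (R) the product in Theorem~\ref{B}
is replaced by the twisted product \eqref{twist}.

Our last result addresses the question from \cite{BN} about higher codimension.
It is independent of Theorems~\ref{A} and~\ref{B}.

\begin{theorem}\label{C}
Let $M$ be a submanifold of codimension $p\ge2$ in a Minkowski space, not
necessarily complete. If $\Ric\ge0$ at $x$, then $\jt(x)\le2p-2$.

For $p=2,3,4,6,10$, equality occurs on some submanifold with $\Ric>0$. For every
$p\ge3$, each of the types $p+1$ and $p+8\lfloor(p-1)/9\rfloor$ occurs on some
submanifold with $\Ric>0$.
\end{theorem}

Thus the bound $\jt\le p$ fails for every $p\ge3$. We do not determine the
largest possible type for the remaining values of $p$.

\subsection*{Method}
We follow the support function proof of the splitting theorem due to Eschenburg
and Heintze \cite{EH}. In place of the Laplacian of a measure, we use a
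quasilinear operator in nondivergence form which is controlled by the unweighted
Ricci curvature. The strong maximum principle that we need is of the kind proved
by Andersson, Galloway and Howard \cite{AGH}; we give a direct proof. For a
straight line, a linear function on $E$ lies between $b^+$ and $b^-$. Equality
then forces the direction of the line to be tangent to $M$ everywhere.

\section{An elliptic operator and support functions}\label{s:op}

In Sections~\ref{s:op} and~\ref{s:split}, $(M,F)$ is a complete Finsler manifold.
A \emph{forward ray} (respectively \emph{backward ray}) is a unit speed
minimizing geodesic defined on $[0,\infty)$ (respectively $(-\infty,0]$). For a
function $\theta$ on the unit sphere bundle, $\theta'$ denotes its derivative
along the geodesic flow.

\medskip\noindent\textbf{Condition (R).}
There is a smooth function $\theta$ on the unit sphere bundle for which one of
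the following holds.
\begin{itemize}
\item[(R1)] $\Ric+\theta'\ge\theta^2/m$ for some constant $m>0$.
\item[(R2)] $\Ric+\theta'\ge-\theta^2/(n-1)$, and
$\int_I\rho_\sigma^{-1}\,dt=\infty$ for every forward or backward ray
$\sigma\colon I\to M$, where
$\rho_\sigma(t)=\exp\bigl(\frac2{n-1}\int_0^t\theta(\dot\sigma)\bigr)$.
\end{itemize}

\medskip
The case $\Ric\ge0$ is $\theta=0$. The hypotheses of \cite{O} imply (R) with
$\theta$ the $S$-curvature. Those of \cite{GF} imply (R2) with
$\theta(v)=\langle X,v\rangle$ for their vector field $X$. We assume (R) in this
section and the next.

A \emph{distance function} is a smooth function $u$ on an open set with
$F^*(du)=1$, where $F^*$ is the dual norm. Its gradient $V=\nabla u$ is the unit
vector field with $du(V)=1$. We use the following standard facts; see
\cite[\S\S3.2, 6.2]{S} and \cite[\S2]{O}. The integral curves of $V$ are
geodesics of $F$. For the Riemannian metric $g_V$, the field $V$ has unit length
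and is the gradient of $u$. The Ricci curvature of $g_V$ in the direction $V$ is
$\Ric(V)$.

Let $\Delta$ and $\Hess$ refer to $g_V$. The Riemannian Bochner formula gives
\begin{equation}\label{bochner}
V(\Delta u)=-|\Hess u|^2-\Ric(V).
\end{equation}
Since $\Hess u(V,\cdot)=0$, we have $|\Hess u|^2\ge(\Delta u)^2/(n-1)$. Define
\[
\cL u=\Delta u-\theta(V).
\]
The metric $g_V$ depends on $du$, so its Christoffel symbols involve second
derivatives of $u$. Nevertheless $\cL$ has the following form.

\begin{lemma}\label{l:op}
On a coordinate domain $U$ there are smooth functions $a^{ij},\beta$ on
$T^*U\setminus0$, with $(a^{ij})$ symmetric and positive definite, such that every
distance function satisfies
\[
\cL u=a^{ij}(x,Du)\,u_{ij}+\beta(x,Du).
\]
\end{lemma}

\begin{proof}
Put $H^*(x,\xi)=\frac12F^*(x,\xi)^2$ and $\tau(v)=\frac12\log\det(g_{ij}(v))$.
Then $V^i=H^*_{\xi_i}(x,Du)$ and $\Delta u=\partial_iV^i+V(\tau\circ V)$. The
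integral curves of $V$ are geodesics, so $V(\tau\circ V)=\tau'(V)$. Hence
\[
\cL u=H^*_{\xi_i\xi_j}(x,Du)\,u_{ij}+H^*_{\xi_ix^i}(x,Du)+\tau'(V)-\theta(V).
\]
The matrix $(H^*_{\xi_i\xi_j})$ is positive definite. After extending $\tau'$ and
$\theta$ homogeneously, the last three terms are smooth functions of $(x,Du)$.
\end{proof}

Fix a line $\gamma$. By the triangle inequality, the limits defining $b^\pm$
exist and
\begin{equation}\label{buse}
b^\pm(y)-b^\pm(x)\le d(x,y),\qquad b^+\le b^-,\qquad b^\pm(\gamma(t))=t.
\end{equation}
For $x\in M$, take subsequential limits of minimizing geodesics from $x$ to
$\gamma(t)$ and from $\gamma(-t)$ to $x$. This gives a forward ray $\sigma^+$ and
a backward ray $\sigma^-$, with $\sigma^\pm(0)=x$, such that
\begin{equation}\label{calib}
b^\pm(\sigma^\pm(t))=b^\pm(x)+t
\end{equation}
on their domains; see \cite[Lemma 3.1]{O}, applied to $F$ and to its reverse. For
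$r\ge1$ put
\[
u_r^+(y)=b^+(x)+r-d(y,\sigma^+(r)),\qquad
u_r^-(y)=b^-(x)-r+d(\sigma^-(-r),y).
\]

\begin{lemma}\label{l:supp}
The functions $u_r^\pm$ are distance functions near $x$, with the following
properties.
\begin{itemize}
\item[(a)] $u_1^+\le u_r^+\le b^+\le b^-\le u_r^-\le u_1^-$ and
$u_r^\pm(x)=b^\pm(x)$. In particular, $du_r^\pm(x)$ does not depend on $r$.
\item[(b)] $\liminf_{r\to\infty}\cL u_r^+(x)\ge0\ge
\limsup_{r\to\infty}\cL u_r^-(x)$.
\item[(c)] Let $K$ be a compact subset of a coordinate domain. There are
$C,\delta>0$ such that, for all $x\in K$, the functions $u_1^\pm$ are smooth and
satisfy $\|D^2u_1^\pm\|\le C$ on the coordinate ball $B(x,\delta)$. Consequently
$D^2u_r^+(x)\ge-CI$ and $D^2u_r^-(x)\le CI$ for all $r\ge1$.
\end{itemize}
\end{lemma}

\begin{proof}
If a minimizing segment extends to a longer minimizing segment, then it is the
unique minimizer between its endpoints, and these are not conjugate. Hence $d$ is
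smooth on a neighbourhood in $M\times M$ of this pair of endpoints
\cite[Chapter 8]{BCS}. It follows that $u_r^+$ is a distance function near
$\sigma^+([0,r))$ and $u_r^-$ is one near $\sigma^-((-r,0])$. Their gradients
along these curves are $\dot\sigma^\pm$.

Part (a) follows from \eqref{buse}, \eqref{calib} and the triangle inequality.

For (b), let $\lambda(t)=\cL u_r^\pm(\sigma^\pm(t))$. By \eqref{bochner},
\[
\dot\lambda\le-\frac{(\lambda+\theta)^2}{n-1}-\Ric-\theta'.
\]
Under (R1), the Cauchy--Schwarz inequality gives
$\dot\lambda\le-\lambda^2/(n-1+m)$; put $z=\lambda$ and $k=1/(n-1+m)$. Under
(R2), we get $\dot\lambda\le-(\lambda^2+2\lambda\theta)/(n-1)$; put
$z=\rho_{\sigma^\pm}\lambda$ and $k=1/((n-1)\rho_{\sigma^\pm})$. In both cases
\[
\dot z\le-kz^2,\qquad z(0)=\lambda(0),
\]
where $k>0$ is independent of $r$ and has infinite integral along the ray.

Consider $\sigma^+$. If $z(0)<0$, then $z<0$ and $(1/z)^{\displaystyle\cdot}\ge k$
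on $[0,r)$. Therefore $z(0)\ge-(\int_0^rk)^{-1}$. Along $\sigma^-$ the same
argument gives $z(0)\le(\int_{-r}^0k)^{-1}$. This proves (b).

For (c), note that limits of rays are rays. So the pairs $(\sigma(0),\sigma(1))$,
taken over all forward rays with $\sigma(0)\in K$, form a compact subset of the
open set where $d$ is smooth. The same holds for the pairs
$(\sigma(-1),\sigma(0))$ of backward rays. This gives $C$ and $\delta$. The last
assertion follows from (a).
\end{proof}

\section{The splitting theorem}\label{s:split}

\begin{proposition}\label{p:equal}
Under condition {\rm(R)}, the Busemann functions of a line satisfy $b^+=b^-$.
\end{proposition}

\begin{proof}
The function $w=b^--b^+$ is continuous and nonnegative, and it vanishes on
$\gamma$. Suppose that it is not identically zero. Let $K$ be a closed coordinate
ball centred at a boundary point of $\{w=0\}$.

\smallskip\noindent\emph{Claim.} There is $\Lambda\ge1$ with the following
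property. Suppose that $\phi$ is smooth, $w-\phi$ has a local minimum at an
interior point $x$ of $K$, and $\|D^2\phi(x)\|\le1$. Then
\begin{equation}\label{claim}
A^{ij}\phi_{ij}(x)\le\Lambda|D\phi(x)|
\end{equation}
for some symmetric matrix $A$ with $\Lambda^{-1}I\le A\le\Lambda I$.

\smallskip
To prove this, take the support functions at $x$ and put $\xi^\pm=Du_r^\pm(x)$.
By Lemma~\ref{l:supp}(a), $u_r^--u_r^+-\phi$ also has a local minimum at $x$.
Thus, at $x$,
\[
\xi^--\xi^+=D\phi,\qquad D^2u_r^--D^2u_r^+\ge D^2\phi.
\]
With Lemma~\ref{l:supp}(c), this gives the two-sided bound
$-CI\le D^2u_r^+(x)\le(C+1)I$.

The points $(x,\xi^\pm)$ lie in the unit cosphere bundle over $K$. On this
compact set, $a^{ij}$ and $\beta$ are Lipschitz and $(a^{ij})$ is uniformly
positive definite. Put $A^{ij}=a^{ij}(x,\xi^-)$. At $x$ we obtain
\begin{align*}
\cL u_r^--\cL u_r^+
&=A^{ij}(u_r^--u_r^+)_{ij}
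+\bigl(a^{ij}(x,\xi^-)-a^{ij}(x,\xi^+)\bigr)(u_r^+)_{ij}\\
&\qquad+\beta(x,\xi^-)-\beta(x,\xi^+)\\
&\ge A^{ij}\phi_{ij}-\Lambda|D\phi|,
\end{align*}
with $\Lambda$ independent of $x$, $\phi$ and $r$. Letting $r\to\infty$ and using
Lemma~\ref{l:supp}(b) proves the claim.

\smallskip
We finish with Hopf's barrier. There is a closed ball $B=\overline B(z,R)$ in the
interior of $K$ on which $w$ vanishes at exactly one point $x_0$, and
$x_0\in\partial B$. To find it, take a point near the centre of $K$ where $w>0$,
expand a ball around it until it meets $\{w=0\}$, and shrink this ball towards a
contact point.

Let $B'$ be a closed ball centred at $x_0$, contained in the interior of $K$ and
not containing $z$. Put $\phi_0(x)=e^{-\alpha|x-z|^2}-e^{-\alpha R^2}$. Whenever
$\Lambda^{-1}I\le A\le\Lambda I$,
\[
A^{ij}(\phi_0)_{ij}-\Lambda|D\phi_0|\ge e^{-\alpha|x-z|^2}
\bigl(4\alpha^2\Lambda^{-1}|x-z|^2-2\alpha n\Lambda-2\alpha\Lambda|x-z|\bigr).
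\]
Fix $\alpha$ so large that the right side is positive on $B'$.

On $\partial B'\cap B$ the function $w$ has a positive lower bound, and outside
$B$ we have $\phi_0<0\le w$. So for small $\ve>0$ the function $w-\ve\phi_0$ is
positive on $\partial B'$, and $\|\ve D^2\phi_0\|\le1$ on $B'$. Since
$w-\ve\phi_0$ vanishes at $x_0$, it attains its minimum over $B'$ at an interior
point. This contradicts \eqref{claim} for $\phi=\ve\phi_0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{B}]
Write $b=b^+=b^-$. By Lemma~\ref{l:supp}(a), $b$ is differentiable at every $x$,
with $Db(x)=Du_r^\pm(x)$. In particular $F^*(db)=1$. By Lemma~\ref{l:supp}(c),
\[
|b(y)-b(x)-Db(x)(y-x)|\le\tfrac12C|y-x|^2
\qquad(x\in K,\ |y-x|<\delta).
\]
So $b$ is locally both semiconvex and semiconcave, and hence is of class
$C^{1,1}_{\rm loc}$.

At almost every $x$ the function $b$ is twice differentiable, and there
$D^2u_r^+(x)\le D^2b(x)\le D^2u_r^-(x)$. Lemmas~\ref{l:op} and~\ref{l:supp}(b)
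now give
\[
a^{ij}(x,Db)\,b_{ij}=-\beta(x,Db)\qquad\text{almost everywhere.}
\]
Regard this as a linear elliptic equation for $b\in W^{2,\infty}_{\rm loc}$. Its
coefficients and right side are locally Lipschitz. Interior regularity
\cite[Theorem 9.19]{GT} gives $b\in C^{2,\alpha}_{\rm loc}$, and iteration gives
$b\in C^\infty$.

Thus $b$ is a distance function on $M$ with $\Delta b=\theta(V)$, where
$V=\nabla b$. Formula \eqref{bochner} becomes
\[
\Bigl(|\Hess b|^2-\frac{(\Delta b)^2}{n-1}\Bigr)
+\Bigl(\Ric+\theta'+\frac{\theta^2}{n-1}\Bigr)(V)=0.
\]
Both terms are nonnegative, so both vanish. Hence
$\Hess b=\frac{\theta(V)}{n-1}(g_V-db^2)$.

The integral curves of $V$ are unit speed geodesics, so its flow $\Phi_t$ is
complete. Since $b\circ\Phi_t=b+t$, the map $(t,y)\mapsto\Phi_t(y)$ is a
diffeomorphism $\R\times\Sigma\to M$. The Lie derivative of $g_V$ along $V$ is
$2\Hess b$. Therefore
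\begin{equation}\label{twist}
g_V=dt^2+\exp\Bigl(\frac2{n-1}\int_0^t\theta(V(s,y))\,ds\Bigr)\,g_\Sigma,
\end{equation}
where $g_\Sigma$ is the restriction of $g_V$ to $\Sigma$. For $\theta=0$ this is
a product.
\end{proof}

\section{The cylinder theorem}

From now on $F$ is the norm of $E$. We first recall two local formulas. By the
Euler--Lagrange equations, a curve in $M$ with velocity $y\in E\setminus0$ is a
geodesic exactly when its acceleration is $g_y$-orthogonal to $M$. So in local
coordinates the spray coefficients are
\begin{equation}\label{spray}
2G^i(x,u)=P^i(x,u)\bigl[f_{kl}(x)u^ku^l\bigr],
\end{equation}
where $y\mapsto P^i(x,u)[y]\,f_i(x)$ is the $g_{df(u)}$-orthogonal projection of
$E$ onto $df(T_xM)$. The Ricci curvature is
\begin{equation}\label{ricci}
\Ric(u)=2\frac{\partial G^i}{\partial x^i}
-u^j\frac{\partial^2G^i}{\partial x^j\partial u^i}
+2G^j\frac{\partial^2G^i}{\partial u^j\partial u^i}
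-\frac{\partial G^i}{\partial u^j}\frac{\partial G^j}{\partial u^i}.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{A}]
Each $w\in W$ defines a smooth vector field $X_w$ on $M$ by $df(X_w)=w$. These
fields commute, and they are complete because they have constant length. They
define an action of $W$ on $M$ with $f(w\cdot x)=w+f(x)$. Let $\pi\colon E\to W$
be a linear projection. Then $\pi\circ f$ is an equivariant submersion. With
$N=(\pi\circ f)^{-1}(0)$, the action gives a diffeomorphism $W\times N\to M$. So
$M$ is a cylinder with generatrix $W$.

\smallskip
(1) After a translation and a linear change of parameter, the given straight line
satisfies $f(\gamma(t))=te$ with $F(e)=1$. Let $\ell=dF_e$. Then $\ell(e)=1$, and
by strict convexity
\begin{equation}\label{fund}
\ell(y)\le F(y),\quad\text{with equality only for }y\in[0,\infty)e.
\end{equation}
Put $h=\ell\circ f$. Integrating \eqref{fund} along curves gives
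$h(y)-h(x)\le d(x,y)$ for all $x,y\in M$. Since $h(\gamma(t))=t$, the curve
$\gamma$ is a line, and
\[
t-d(x,\gamma(t))\le h(x)\le d(\gamma(-t),x)-t.
\]
Thus $b^+\le h\le b^-$. Proposition~\ref{p:equal} gives $h=b^+$.

Let $x\in M$ be arbitrary, and let $\sigma^+$ be the ray in \eqref{calib}. The
vector $y=df(\dot\sigma^+(0))$ satisfies $\ell(y)=1=F(y)$. By \eqref{fund},
$y=e$. Hence $e\in df(T_xM)$ for every $x$, that is, $e\in W$.

\smallskip
(2) For $w\in W$ the field $df(X_w)$ is constant, so $\II(X_w,\cdot)=0$. Hence
$\dim W\le\mu_0:=\min\mu$. Suppose $\mu_0>0$, and give $E$ a Euclidean metric.
The induced Riemannian metric on $M$ is complete. We use the following classical
theorem, which needs no curvature assumption (see \cite{D} or
\cite[Lemma 2]{GF}). On the open set $\{\mu=\mu_0\}$, the distribution $\cN$ is
integrable, and its leaves are complete and are mapped by $f$ onto affine
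subspaces. So if $\mu(x)=\mu_0$, every nonzero vector of $df(\cN_x)$ is the
direction of a straight line contained in $M$. By (1), $df(\cN_x)\subset W$. This
proves (2). So far we have used only condition (R).

\smallskip
(3) Choose local coordinates with $f_1=e$. Let $\bar G^i$ and $\overline{\Ric}$
be the spray coefficients and Ricci curvature of $f^*g_e$. Then $\bar G^i$ is
given by \eqref{spray} with $P^i(x,u)$ replaced by $P^i(x,\partial_1)$. Both
sprays are independent of $x^1$, and $f_{1l}=0$.

Write $u'=(u^2,\dots,u^n)$ and work near $u=\partial_1$. On $\{u'=0\}$ we have
$P^i(x,u)=P^i(x,\partial_1)$. So $G^i$ and $\bar G^i$ vanish to second order
along $\{u'=0\}$, and $G^i-\bar G^i$ vanishes to third order. Compare the two
sprays term by term in \eqref{ricci}, noting that only $j\ge2$ contributes to the
second term. We obtain $\Ric(u)-\overline{\Ric}(u)=O(|u'|^3)$. The field
$\partial_1$ is parallel for $f^*g_e$, so for every tangent vector $v$
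\[
0\le\Ric(\partial_1+\ve v)=\ve^2\,\overline{\Ric}(v)+O(\ve^3).
\]
Hence $\overline{\Ric}\ge0$.

The Gauss equation for $g_e$ now gives
$\langle\II(v,v),\tr\II\rangle\ge|\II(v,\cdot)|^2$. So the form
$\langle\II,-\tr\II\rangle$ is negative semidefinite with kernel $\cN_x$. It has
maximal rank and positive index zero, and therefore $\jt(x)=0$.
\end{proof}

\section{The type in higher codimension}

Write $E=\R^n\times\R^p$, with Latin indices for the first factor and Greek
indices for the second, and put $H=\frac12F^2$. Near a given point, $M$ is a graph
\[
z=\tfrac12q(x)+\tfrac16c(x)+O(|x|^4),
\]
where $q^\alpha(u)=\langle Q^\alpha u,u\rangle$ with $Q^\alpha$ symmetric, and
the $c^\alpha$ are cubic forms. The Ricci curvature at the origin is computed from
\eqref{spray} and \eqref{ricci} in \cite[\S2]{BN}. It has the form
\begin{equation}\label{gauss}
\Ric(u)=\xi_\alpha c^\alpha(u)+T(u),\qquad
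T(u)=-\zeta_{\alpha\beta}\,g^{ij}(Q^\alpha u)_i(Q^\beta u)_j
+\rho_\alpha q^\alpha(u).
\end{equation}
Here all derivatives of $H$ are taken at $(u,0)$, the matrix $(g^{ij})$ is the
inverse of $(H_{ij})$, and
\[
\xi_\alpha=-\tfrac12\,\partial_{u^i}(g^{ij}H_{j\alpha}),\qquad
\zeta_{\alpha\beta}=H_{\alpha\beta}-g^{ij}H_{i\alpha}H_{j\beta}.
\]
Each $\rho_\alpha$ is a universal polynomial in $u$, the $Q^\beta$, the $g^{ij}$
and finitely many derivatives of $H$. In particular, $T$ does not depend on $c$.

The matrix $(\zeta_{\alpha\beta})$ is a Schur complement of $D^2H$, so it is
positive definite. As observed in \cite{BN}, if $\Ric(u)\ge0$ and
$q(u)=c(u)=0$, then \eqref{gauss} forces $u\in\cN_0$. Restricting $q$ to a
complement of $\cN_0$ does not change its type. So the upper bound in
Theorem~\ref{C} follows from the next proposition.

\subsection{The upper bound}
For $p=2$ the following statement is \cite[Lemma 2]{BN}. The space $B$ in the
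proof is Agrachev's construction (see \cite{AL}). The use of such a spectral
sequence for $p>2$ was suggested in \cite{BN}.

\begin{proposition}\label{p:top}
Let $p\ge2$. Let $q,c\colon\R^m\to\R^p$ be a homogeneous quadratic map and a
homogeneous cubic map with no common zero other than $0$. Then the type $\jt$ of
$q$ is at most $2p-2$.
\end{proposition}

\begin{proof}
Suppose $\jt\ge2p-1$. Let $\nu$ be the largest positive index of the forms
$\lambda\cdot q$. It is attained by a form of maximal rank, because these forms
are dense and the index is lower semicontinuous. Both indices of inertia of such
a form are at least $\jt$. Hence
\begin{equation}\label{ind}
\nu\ge2p-1,\qquad m-\nu\ge2p-1.
\end{equation}

We use $\Z_2$ coefficients. Let $L$ be the tautological line bundle over
$\R P^{m-1}$ and let $\omega=w_1(L)$. We also write $\omega$ for its pullbacks.
The odd map $c|_{S^{m-1}}$ is a section of $L^{\oplus p}$. Let $Z$ be the zero set
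of a small perturbation of this section which is transverse to zero. Then $Z$ is a
closed manifold of dimension $d=m-1-p$ on which $q$ does not vanish. It is
Poincar\'e dual to $\omega^p$ and has normal bundle $L^{\oplus p}$. Thus
\[
\omega^d[Z]=1,\qquad w(TZ)=(1+\omega)^{m-p}.
\]
For small $\ve>0$, the map $[u]\mapsto(q(u)/|q(u)|,[u])$ sends $Z$ into the
compact set
\[
B=\{(\lambda,[u])\in S^{p-1}\times\R P^{m-1}:\lambda\cdot q(u)\ge\ve|u|^2\}.
\]
Therefore $\omega^d\ne0$ in $H^d(B)$.

Let $\pi\colon B\to S^{p-1}$ be the projection. The fibre over $\lambda$
deformation retracts onto the projectivization of the sum of the eigenspaces of
$\lambda\cdot q$ with eigenvalues at least $\ve$. This is a projective subspace
of dimension at most $\nu-1$, possibly empty. Since $\pi$ is proper, the stalks of
$R^b\pi_*\Z_2$ are the cohomology groups of the fibres. So in the Leray spectral
sequence
\[
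E_2^{a,b}=H^a(S^{p-1};R^b\pi_*\Z_2)\Longrightarrow H^{a+b}(B)
\]
only terms with $a\le p-1$ and $b\le\nu-1$ can be nonzero. Hence $d\le p+\nu-2$.
Together with \eqref{ind}, this gives
\[
m=\nu+2p-1,\qquad d=p+\nu-2,\qquad H^d(B)=E_2^{p-1,\nu-1}.
\]

The class $\omega^{\nu-1}$ generates every stalk of $R^{\nu-1}\pi_*\Z_2$. It thus
defines a surjection from the constant sheaf $\Z_2$ onto this sheaf. The induced
map on $H^{p-1}$ is onto, because $H^p$ of every sheaf on $S^{p-1}$ vanishes. By
multiplicativity of the spectral sequence, $H^d(B)$ is spanned by
$\pi^*\eta\cdot\omega^{\nu-1}$, where $\eta$ generates $H^{p-1}(S^{p-1})$.
Consequently $\omega^d=\pi^*\eta\cdot\omega^{\nu-1}$.

Let $Y\subset Z$ be the preimage of a regular value of
$q/|q|\colon Z\to S^{p-1}$. It is a closed manifold of dimension $\nu-1$, dual to
the pullback of $\eta$, with trivial normal bundle in $Z$. Therefore
\[
\omega^{\nu-1}[Y]=\omega^d[Z]=1,\qquad w(TY)=(1+\omega)^{\nu+p-1}.
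\]
Let $R\subset H^*(Y)$ be the subring generated by $\omega$. It is isomorphic to
$H^*(\R P^{\nu-1})=\Z_2[\omega]/(\omega^\nu)$, compatibly with the Steenrod
squares and with evaluation on the fundamental class.

By Wu's formula \cite[\S11]{MS}, $w(TY)=\Sq v$, where the total Wu class $v$
satisfies $(vx)[Y]=(\Sq x)[Y]$ for all $x\in H^*(Y)$. The total square is an
automorphism of $H^*(Y)$ and of $R$, and $w(TY)\in R$. So $v\in R$. The
intersection pairing on $R$ is nondegenerate, so $v$ corresponds to the Wu class
of $\R P^{\nu-1}$. Hence $w(TY)=(1+\omega)^\nu$.

Comparing the two expressions for $w(TY)$ gives $(1+\omega)^{p-1}=1$ in
$\Z_2[\omega]/(\omega^\nu)$. This is false, since $1\le p-1<\nu$.
\end{proof}

\subsection{Examples}
The next construction extends the idea of the saddle surface in \cite[\S4]{BN}. A
large cubic term makes $\Ric$ positive away from the zeros of $c$, and the choice
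of norm makes it positive near those zeros.

\begin{proposition}\label{p:real}
Let $n,p\ge2$. Let $q,c\colon\R^n\to\R^p$ be a homogeneous quadratic map and a
homogeneous cubic map with no common zero other than $0$. Assume that $c^1$ and
$c^2$ are nonzero and coprime. Then there are a reversible Minkowski norm on
$\R^n\times\R^p$ and a number $t>0$ such that the graph
$z=\frac12q(x)+\frac t6c(x)$ has $\Ric>0$ near the origin.
\end{proposition}

\begin{proof}
Let $S=S^{n-1}$. In this proof $\nabla$ and $\Delta$ are the Euclidean operators
in the variable $u$, and $\Delta_S$ is the Laplacian of $S$.

\smallskip\noindent\emph{Step 1. There is an odd $1$-homogeneous map
$a\colon\R^n\to\R^p$, smooth away from $0$, with
$-\frac12\langle\Delta a,c\rangle=|c|^2$ on $S$.}

Consider the maps
$\eta=\sum_{\alpha<\beta}\phi_{\alpha\beta}(c^\beta e_\alpha-c^\alpha e_\beta)$,
where $\phi_{\alpha\beta}\in C^\infty(S)$. They are pointwise orthogonal to $c$.
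We claim that their moments $\int_S\eta\otimes u$ fill $\R^p\otimes\R^n$. Indeed,
a linear map $A\colon\R^n\to\R^p$ orthogonal to all these moments satisfies
$c^\beta A^\alpha=c^\alpha A^\beta$ for all $\alpha,\beta$. By coprimality the
cubic $c^1$ divides the linear form $A^1$, so $A^1=0$. Then $c^1A^\beta=0$ for
all $\beta$, so $A=0$.

Choose $\eta$ with $\int_S(c+\eta)\otimes u=0$, and replace it by its odd part.
The kernel of $\Delta_S+n-1$ consists of the linear functions. So the equation
$(\Delta_S+n-1)a=-2(c+\eta)$ has a smooth odd solution on $S$. Its
$1$-homogeneous extension satisfies $\Delta a=-2(c+\eta)$ on $S$, as required.

\smallskip\noindent\emph{Step 2. Positivity at the zeros of $c$.}

Let $v$ be a smooth function on $S$, extended $0$-homogeneously. Suppose that
$H=\frac12|u|^2+\frac12(1+v(u))|z|^2$ near $\{z=0,\ u\ne0\}$. For the graph of
$q/2$, formula \eqref{spray} gives
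\[
2G^i=\sum_\alpha q^\alpha(u)\,
\partial_{u^i}\bigl((1+v)\langle Q^\alpha x,u\rangle\bigr)+O(|x|^2).
\]
By \eqref{ricci}, the function $T$ in \eqref{gauss} then equals
\[
T_v=(1+v)\sum_\alpha\bigl(q^\alpha\tr Q^\alpha-|Q^\alpha u|^2\bigr)
-\sum_\alpha q^\alpha\langle\nabla v,Q^\alpha u\rangle-\tfrac12|q|^2\Delta v.
\]

The set $Z=S\cap\{c=0\}$ is compact and has measure zero, and $q\ne0$ on it. Fix
$K>0$ such that $T_v>0$ on $Z$ whenever $\|v\|_{C^1(S)}\le1$ and $\Delta v\le-K$
on $Z$. Take a smooth even function $\psi\colon S\to[0,1]$ which equals $1$ on $Z$
and has small mean $\bar\psi\le\frac12$. Let $v$ be the solution with mean zero of
\[
\Delta_Sv=-2K(\psi-\bar\psi).
\]
It is even, and $\Delta v\le-K$ on $Z$. By the $W^{2,r}$ estimate with $r>n$, the
norm $\|v\|_{C^1(S)}$ tends to $0$ with $\bar\psi$. So there are even functions
$v$ of arbitrarily small $C^1$ norm with $T_v>0$ on $Z$.

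\smallskip\noindent\emph{Step 3. The norm.}

Fix a smooth function $\chi$ on $[0,\infty)$ which equals $1$ near $0$ and
vanishes on $[1,\infty)$. For $0<\delta\le1$ and $\ve\ge0$ put
\[
H_\ve(u,z)=\tfrac12\bigl(|u|^2+|z|^2\bigr)
+\chi\Bigl(\frac{|z|^2}{\delta^2|u|^2}\Bigr)
\Bigl(\tfrac12v(u)|z|^2+\ve\langle a(u),z\rangle\Bigr),
\]
where the second term is zero for $u=0$. This function is even, $2$-homogeneous
and smooth away from the origin. Differentiating on the set $|u|=1$,
$|z|\le\delta$ gives
\[
\|D^2H_\ve-I\|\le C_0\bigl(\|v\|_{C^0(S)}+\delta\|v\|_{C^2(S)}\bigr)+C_1\ve,
\]
where $C_0$ depends only on $\chi,n,p$, and $C_1$ is independent of $\ve$. Choose
first $v$ as in Step 2, and then $\delta$, so that the first term on the right is
less than $\frac12$. Then $\sqrt{2H_\ve}$ is a reversible Minkowski norm for all
small $\ve$.

By compactness there is $\Lambda>0$ with $\Lambda|c|^2+T_v>0$ on $S$. For $H_\ve$
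we have $g^{ij}=\delta^{ij}$ and $H_{j\alpha}=\ve\,\partial_ja_\alpha$ at
$(u,0)$, so $\xi=-\frac\ve2\Delta a$. Take $t=\Lambda/\ve$. By \eqref{gauss} and
Step 1, the Ricci curvature of the graph at the origin is
\[
\Ric(u)=\Lambda|c(u)|^2+T^\ve(u)\qquad(u\in S),
\]
where $T^\ve$ is the function $T$ for $H_\ve$. As $\ve\to0$, $T^\ve\to T_v$
uniformly on $S$. So for small $\ve$ the Ricci curvature is positive at the
origin, and hence near it.
\end{proof}

\begin{proof}[End of the proof of Theorem~\ref{C}]
Let $\mathbb K_1,\dots,\mathbb K_l$, with $l\ge0$, be normed division algebras of
dimensions $d_i\in\{1,2,4,8\}$ such that $1+\sum(d_i+1)\le p$. On
$\R^p\times\R^p\times\prod\mathbb K_i^2$, with coordinates $(s,s',(x_i,y_i)_i)$,
define maps to $\R^p$ by
\[
q=\Bigl(|s|^2-|s'|^2,\ \bigl(|x_i|^2-|y_i|^2,\ 2x_iy_i\bigr)_{i=1}^l,\
0,\dots,0\Bigr),\qquad c=(s_1^3,\dots,s_p^3).
\]
The $i$th block of $q$ is a Hopf map, whose length is $|x_i|^2+|y_i|^2$. So $q$
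and $c$ have no common zero other than $0$, and Proposition~\ref{p:real} applies.

A nonzero linear combination of the components of the $i$th block has a traceless
matrix whose square is a positive multiple of the identity. Its signature is
therefore $(d_i,d_i)$. It follows that every form $\lambda\cdot q$ of maximal rank
has signature $(p+\sum d_i,\ p+\sum d_i)$. The type of the resulting submanifold
at the origin is thus $p+\sum d_i$.

For $p=2$, take $l=0$. For $p=3,4,6,10$, take $l=1$ and $d_1=p-2$. In these cases
the type is $2p-2$. For any $p\ge3$, one block with $d_1=1$ gives type $p+1$, and
$\lfloor(p-1)/9\rfloor$ octonionic blocks give type $p+8\lfloor(p-1)/9\rfloor$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AL} A.~Agrachev and A.~Lerario, \emph{Systems of quadratic
inequalities}, Proc. London Math. Soc. 105 (2012), 622--660.

\bibitem{AGH} L.~Andersson, G.~J.~Galloway and R.~Howard, \emph{A strong maximum
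principle for weak solutions of quasi-linear elliptic equations with applications
to Lorentzian and Riemannian geometry}, Comm. Pure Appl. Math. 51 (1998),
581--624.

\bibitem{BCS} D.~Bao, S.-S.~Chern and Z.~Shen, \emph{An Introduction to
Riemann--Finsler Geometry}, Springer, 2000.

\bibitem{B} A.~A.~Borisenko, \emph{On the cylindricity of submanifolds containing
a line in Minkowski space}, Sb. Math. 205 (2014), 936--952.

\bibitem{BN} A.~Borisenko and Y.~Nikolayevsky, \emph{On cylindricity of
submanifolds of nonnegative Ricci curvature in a Minkowski space},
arXiv:1809.03639.

\bibitem{COO} E.~Caponio, A.~Ohanyan and S.~Ohta, \emph{Splitting theorems for
weighted Finsler spacetimes via the $p$-d'Alembertian: beyond the Berwald case},
arXiv:2412.20783.

\bibitem{CG} J.~Cheeger and D.~Gromoll, \emph{The splitting theorem for manifolds
of nonnegative Ricci curvature}, J. Differential Geom. 6 (1971), 119--128.

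\bibitem{D} M.~Dajczer, \emph{Submanifolds and Isometric Immersions}, Publish or
Perish, 1990.

\bibitem{EH} J.-H.~Eschenburg and E.~Heintze, \emph{An elementary proof of the
Cheeger--Gromoll splitting theorem}, Ann. Global Anal. Geom. 2 (1984), 141--151.

\bibitem{GT} D.~Gilbarg and N.~S.~Trudinger, \emph{Elliptic Partial Differential
Equations of Second Order}, 2nd ed., Springer, 1983.

\bibitem{GF} F.~S.~Guimar\~aes and G.~M.~de~Freitas, \emph{Cylindricity of
complete Euclidean submanifolds with relative nullity}, arXiv:1508.06765.

\bibitem{H} P.~Hartman, \emph{On the isometric immersions in Euclidean space of
manifolds with nonnegative sectional curvatures.~II}, Trans. Amer. Math. Soc. 147
(1970), 529--540.

\bibitem{M} R.~Maltz, \emph{Cylindricity of isometric immersions into Euclidean
space}, Proc. Amer. Math. Soc. 53 (1975), 428--432.

\bibitem{MS} J.~Milnor and J.~Stasheff, \emph{Characteristic Classes}, Princeton
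University Press, 1974.

\bibitem{O} S.~Ohta, \emph{Splitting theorems for Finsler manifolds of
nonnegative Ricci curvature}, J. Reine Angew. Math. 700 (2015), 155--174.

\bibitem{S} Z.~Shen, \emph{Lectures on Finsler Geometry}, World Scientific, 2001.

\bibitem{W} W.~Wylie, \emph{A warped product version of the Cheeger--Gromoll
splitting theorem}, arXiv:1506.03800.

\end{thebibliography}

\end{document}
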